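# A short proof of Sasahira's non-splitting theorem for $\mathbb{CP}^2\#\mathbb{CP}^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sasahira developed an instanton Floer homology for lens spaces and used it to show that $\mathbb{CP}^2\#\mathbb{CP}^2$ does not split along $L(p,2)$ into simply connected pieces with $b^+=1$ when $p$ is a prime of the form $16N+1$. We give a short proof, which uses no Floer homology, no gluing of instantons, no diagonalization theorem and no classification of lattice embeddings. A splitting would produce a compact one-dimensional moduli space with one evident endpoint. Any second endpoint would give an integer whose square is $2$. We obtain the theorem for every odd $p\ge 3$.

## 1. Introduction

Manifolds are smooth, compact, connected and oriented unless stated otherwise. The main theorem of [Sa] is the following.

**Theorem A** (Sasahira [Sa, §4.4]). *Let $p$ be a prime of the form $16N+1$, and let $Y=L(p,2)$. There is no decomposition $\mathbb{CP}^2\#\mathbb{CP}^2=X_1\cup_Y X_2$ in which $X_1,X_2$ are simply connected, non-spin 4-manifolds with $b^+=1$, $\partial X_1=Y$ and $\partial X_2=-Y$.*

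We prove a stronger statement.

**Theorem B.** *Let $p\ge 11$ be odd. Then $L(p,2)$ and $-L(p,2)$ do not both bound simply connected 4-manifolds with $b_2=b^+=1$.*

Theorem B implies Theorem A. Indeed, $Y$ is a rational homology sphere, so Mayer–Vietoris gives $b_2(X_1)+b_2(X_2)=2$. Both pieces therefore have $b_2=b^+=1$, and $p\geq17$.

### Previous proofs

Sasahira constructs Floer and Fukaya–Floer groups for lens spaces and proves a gluing formula for a 2-torsion Donaldson invariant. He combines these with a non-vanishing theorem for that invariant, results on equivariant instantons on $S^4$, and a Casson–Walker computation. We neither use nor reprove these constructions.

Theorems A and B also follow from later work of Aceto, McCoy and Park [AMP, Theorem 1.1]. They classify, by ten forbidden subgraphs, the lens spaces whose canonical plumbing minimizes $b_2$ among negative definite fillings. The chain for $p/2=[(p+1)/2,\,2]$ contains none of these subgraphs when $p\geq 11$.

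The simplest earlier route that I know is to specialize their method to this one family. The method is standard [Li, AP, JPP, GK], and here it has three steps.

1. Cap off one piece with a definite linear plumbing.
2. Diagonalize the resulting intersection form by Donaldson's theorem [Do].
3. Determine the embeddings of the plumbing lattice in the diagonal lattice. One shows inductively that a chain of at least four vectors of square two embeds in only one way, and then places the remaining vector (compare [AP, Proposition 2.1]).

### What is new

We keep step 1 and dispense with steps 2 and 3. The new point is that a *single* class of square one already gives a contradiction, through the determinant identity (2) below. Consequently, the only input from gauge theory is the following lemma, which comes from the work of Fintushel and Stern [FS].

**Lemma.** *Let $Z$ be a closed, simply connected, positive definite 4-manifold, and let $v\in H_2(Z;\mathbb Z)$ satisfy $v\cdot v=2$. Then there is $e\in H_2(Z;\mathbb Z)$ with $e\cdot e=e\cdot v=1$.*

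The Lemma follows at once from Donaldson's theorem, but it is much easier to prove. Donaldson's proof uses a non-compact five-dimensional moduli space, whose end is described by Taubes's gluing construction and the collar theorem. The Seiberg–Witten and Heegaard Floer proofs need Elkies's characterization of $\mathbb Z^n$ [El], which he proved with modular forms. The Lemma comes from counting the endpoints of a compact 1-manifold. We include its proof in Section 3, so that the whole argument rests on textbook foundations.

Some input from smooth topology is unavoidable, since Theorem A is false for topological manifolds (Section 4.3).

## 2. Proof of Theorem B

Write $p=2n+1$, so that $n\ge5$. Suppose that both fillings exist.

**The cap.** Let $P$ be the linear plumbing of $n$ disc bundles over $S^2$ with Euler numbers $2,\dots,2,3$. It is simply connected. By induction on $n$, the associated continued fraction is
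$$
2-\cfrac1{2-\cfrac1{\ddots-\cfrac13}}=\frac{2n+1}{2n-1}=\frac p{p-2}.
$$
So, up to orientation, $\partial P$ is $L(p,p-2)=-L(p,2)$ [GS, §5.3].

Let $v_1,\dots,v_n$ be the classes of the zero sections, oriented so that $v_i\cdot v_{i+1}=-1$. The classes $u_i=v_i+\dots+v_n$ form a basis of $H_2(P)$. They satisfy $u_i^2=3$ and $(u_i-u_j)^2=2$ for $i\ne j$, so $u_i\cdot u_j=2$. If $J$ is the $n\times n$ all-ones matrix, their Gram matrix $G$ therefore satisfies
$$
G=I+2J,\qquad \det G=p,\qquad G^{-1}=I-\tfrac2pJ. \tag{1}
$$
In particular, $P$ is positive definite.

One of the two fillings has boundary $-\partial P$. Glue it to $P$. By van Kampen and Mayer–Vietoris, the resulting closed manifold $Z$ is simply connected and positive definite, with $b_2(Z)=n+1$.

**The identity.** Apply the Lemma to $v=u_1-u_2$, and put $x_i=e\cdot u_i$. Thus $e\cdot e=1$ and $x_1-x_2=1$.

By Poincaré duality, the intersection form of $Z$ has determinant $1$. The Gram determinant of the $n+1$ classes $u_1,\dots,u_n,e$ is therefore $m^2$, where the integer $m$ is the determinant of their coordinates in a basis of $H_2(Z)$. By (1),
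$$
m^2=\det\begin{pmatrix}G&x\\x^T&1\end{pmatrix}
=p\,(1-x^TG^{-1}x)=p-p\sum_i x_i^2+2\Big(\sum_i x_i\Big)^2 .
$$
Set $\Delta=\sum_{i<j}(x_i-x_j)^2=n\sum x_i^2-(\sum x_i)^2$. The last equation becomes
$$
\boxed{\;2n+1=m^2+\sum_i x_i^2+2\Delta.\;} \tag{2}
$$

**The contradiction.** The $x_i$ are not all equal, so at least $n-1$ pairs of them differ. Hence $\Delta\ge n-1$, and (2) gives $\sum x_i^2\le3$. So each non-zero $x_i$ is $\pm1$, and their number $k$ is $1$, $2$ or $3$.

Pairing zero entries with non-zero entries gives $k(n-k)\le\Delta$, while (2) gives $\Delta\le n$. Since $n\ge5$, this excludes $k=2$ and $k=3$. Thus $k=1$, so $\sum x_i^2=1$ and $\Delta=n-1$. Now (2) says that $m^2=2$, which is impossible. $\qquad\blacksquare$

## 3. Proof of the Lemma

This is the argument of Fintushel and Stern [FS]; see also [FU, Chapter 10].

Reverse the orientation of $Z$ and identify $H_2(Z)$ with $H^2(Z)$. Now $Z$ is negative definite and $v^2=-2$. We use three foundational facts about the moduli space $M$ of anti-self-dual (ASD) connections on an $SO(3)$-bundle $E\to Z$ with $p_1(E)\le-2$.

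* **Compactness** (Uhlenbeck; [DK, §4.4]). If $M$ is not compact, then some $SO(3)$-bundle with $p_1=p_1(E)+4l$, where $l\ge1$, carries an ASD connection. By Chern–Weil theory, any bundle carrying an ASD connection has $p_1\le0$.

* **Reducibles** (Hodge theory; [DK, §§2.2, 4.2]). Since $\pi_1(Z)=1$ and $b^+(Z)=0$, every complex line bundle carries exactly one ASD connection up to gauge. The reducible points of $M$ correspond bijectively to the pairs $\pm c_1(L)$ for which $E\cong L\oplus\mathbb R$. For such a splitting, $w_2(E)=c_1(L)\bmod 2$ and $p_1(E)=c_1(L)^2$.

* **Local structure** (the index formula and the generic metrics theorem; [DK, §§4.2–4.3]). Put $d=-p_1(E)-1$. For a generic metric, the irreducible points of $M$ form a manifold of dimension $2d-1$. Each reducible point has a neighbourhood modelled on the cone $\mathbb C^d/S^1$, with the reducible point at the vertex.

Take $E=L\oplus\mathbb R$ with $c_1(L)=v$, and choose a generic metric. Then $p_1(E)=-2$. Since $-2+4l>0$ for all $l\geq1$, the space $M$ is compact. Since $d=1$ and $\mathbb C/S^1=[0,\infty)$, it is a 1-manifold whose endpoints are exactly the reducible points.

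The pair $\pm v$ gives one endpoint, so there must be another. That is, there is a class $w\ne\pm v$ with $w\equiv v\pmod 2$ and $w^2=-2$. The classes
$$
e=\tfrac12(v+w),\qquad f=\tfrac12(v-w)
$$
are integral, non-zero and orthogonal, and their sum is $v$. Hence $e^2+f^2=-2$, and definiteness forces $e^2=f^2=-1$. Also $e\cdot v=e^2=-1$. Restoring the orientation proves the Lemma. $\qquad\blacksquare$

This completes the proofs of Theorems A and B.

## 4. Complements

Nothing in this section is needed for Theorem A.

### 4.1. Every odd $p$

**Corollary.** *The conclusion of Theorem A holds for every odd $p\ge3$.*

*Proof.* Theorem B covers $p\ge11$.

For $p=5$, the derivation of (2) is valid with $n=2$. Since $x_1-x_2=1$, it gives $m^2+x_1^2+x_2^2=3$. The squares of two consecutive integers sum to $1$ or to at least $5$, so again $m^2=2$.

For $p=3,7,9$ we slightly sharpen an observation of Yasui recorded in [Sa, §4.4]. The intersection form of $X_1$ presents $H_1(Y)$, so a generator $\sigma$ of $H_2(X_1)\cong\mathbb Z$ has square $p$. Write $X=\mathbb{CP}^2\#\mathbb{CP}^2$. The group $H_2(X,X_1)\cong H^2(X_2)$ is torsion-free, so $\sigma$ is primitive in $H_2(X)$. Thus $p$ is a sum of two coprime squares, which $3$, $7$ and $9$ are not. $\qquad\blacksquare$

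### 4.2. Other lens spaces

The relevant property of the number $2$ is that it is not a square.

**Proposition.** *Let $q\geq 2$ be a non-square, and let $p=qn+1$ with $n\ge q+3$. Then $L(p,q)$ and $-L(p,q)$ do not both bound simply connected 4-manifolds with $b_2=b^+=1$.*

*Proof.* Repeat Section 2 with the $n$ Euler numbers $2,\dots,2,q+1$, whose continued fraction is $p/(p-q)$. Now $G=I+qJ$, and (2) becomes
$$
qn+1=m^2+\sum_i x_i^2+q\Delta .
$$
As before, $n-1\le\Delta\le n$. So the number $k$ of non-zero $x_i$ satisfies $1\le k\le q+1\le n-2$. Since $n\geq5$, the inequality $k(n-k)\le n$ forces $k=1$. If $t$ is the non-zero entry, then $\Delta=(n-1)t^2\le n$, so $t^2=1$. The identity now gives $m^2=q$, a contradiction. $\qquad\blacksquare$

### 4.3. Smoothness is essential

Let $p$ be as in Theorem A. Both $2$ and $-2$ are squares modulo $p$, so the matrix $(p)$ presents the linking forms of both $Y$ and $-Y$.

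A theorem of Boyer and Stong states that an odd form presenting the linking form of a rational homology sphere is realized by a simply connected topological filling, with either Kirby–Siebenmann invariant (see [Ed, §§2–3]). Choose such fillings of $Y$ and $-Y$ with form $(p)$ and invariant zero. Their union is closed, simply connected and positive definite of rank two, and its Kirby–Siebenmann invariant vanishes. By Freedman's classification [Fr], it is homeomorphic to $\mathbb{CP}^2\#\mathbb{CP}^2$. So the decomposition excluded by Theorem A exists topologically.
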